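\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\U}{{\bf U}}
\newcommand{\F}{{\bf F}}
\newcommand{\B}{{\bf B}}
\newcommand{\A}{{\bf A}}
\newcommand{\vv}{{\bf v}}
\newcommand{\w}{{\bf w}}
\newcommand{\bb}{{\bf b}}
\newcommand{\e}{{\bf e}}
\newcommand{\n}{{\bf n}^*}
\newcommand{\bxi}{{\bm\xi}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\LL}{{\mathcal L}}
\allowdisplaybreaks

\title{Optimal Numerical Viscosity and Positivity-Preserving\\ Constrained Transport for Ideal Magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the Lax--Friedrichs (LF) scheme for ideal magnetohydrodynamics (MHD) with numerical viscosity equal to $\chi$ times the largest characteristic speed. For discretely divergence-free data, Wu showed that the scheme is positivity-preserving (PP) for $\chi=2$ but not for $\chi=1$. We prove that it is PP if and only if $\chi\ge(1+\sqrt5)/2$. This threshold is the same in every dimension, for every adiabatic index $\gamma>1$ and for every CFL number in $(0,1]$. It is also the optimal constant in the generalized LF splitting property on every polytope. For $\gamma\le2$ the same viscosity gives the minimum entropy principle and the fully discrete entropy inequalities for all Harten entropies at once. The proof rests on a one-state inequality in which the auxiliary velocity is truncated. We then construct a first-order PP constrained transport scheme. With it, a local limiter makes any constrained transport scheme on a uniform Cartesian mesh PP, while conserving mass, momentum and total energy and keeping the discrete divergence zero. The limiter does not reduce the order of accuracy for smooth solutions with positive density and pressure.
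\end{abstract}

\section{Introduction}

A perfectly conducting compressible fluid in $d\le3$ space dimensions obeys the ideal MHD system
\begin{equation}\label{eq:MHD}
\frac{\partial\U}{\partial t}+\sum_{\ell=1}^d\frac{\partial\F_\ell(\U)}{\partial x_\ell}={\bf0},
\qquad \sum_{\ell=1}^d\frac{\partial B_\ell}{\partial x_\ell}=0 .
\end{equation}
The unknown $\U=(\rho,{\bf m},\B,E)^\top$ collects the density, the momentum ${\bf m}=\rho\vv$, the magnetic field and the total energy $E=\rho e+\frac12(\rho|\vv|^2+|\B|^2)$, where $e$ is the specific internal energy. For a unit vector $\bxi\in\mathbb R^3$ we write $v_\xi=\bxi\cdot\vv$, and likewise for other vectors. The flux in the direction $\bxi$ is
\[
\F(\U;\bxi)=\Big(\rho v_\xi,\ \rho v_\xi\vv-B_\xi\B+p_{\rm tot}\bxi,\ v_\xi\B-B_\xi\vv,\ v_\xi(E+p_{\rm tot})-B_\xi(\vv\cdot\B)\Big)^\top,
\]
with $p_{\rm tot}=p+\frac12|\B|^2$, and $\F_\ell=\F(\cdot\,;\e_\ell)$. Of the equation of state (EOS) $p=p(\rho,e)$ we assume that, for $\rho>0$, the pressure is positive exactly when $e$ is. An \emph{ideal gas} has $p=(\gamma-1)\rho e$ with $\gamma>1$.

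A computation usually cannot continue once the density or the pressure is negative. Limiters that prevent this were carried over from gas dynamics \cite{ZhangShu} to MHD in \cite{Cheng,Christlieb}, on the premise that the LF scheme is positivity-preserving (PP). Wu \cite{Wu} proved this under two conditions: the magnetic field satisfies a discrete divergence-free (DDF) condition, and the numerical viscosity is large enough. His main result, the \emph{generalized LF splitting property}, also gives sufficient conditions for high-order schemes. Wu and Shu \cite{WuShu19} extended it to polytopal meshes and HLL fluxes, and the method grew into geometric quasilinearization \cite{GQL}. Each of the two conditions leaves a question.

The first is how much viscosity is needed. For an ideal gas, write the viscosity as $\chi$ times the largest characteristic speed. By \cite[Proposition 2.8 and Theorems 3.1, 3.2]{Wu}, $\chi=1$ fails and $\chi=2$ suffices. The estimates of \cite{Wu,WuShu19} contain the jump of the magnetic field. They can be as large as twice the characteristic speed on Cartesian meshes, and nearly three times on general meshes (Remark \ref{rem:compare}). They are still the basis of recent PP schemes \cite{LPAW,YWuShu,CWY}. Entropy stability places further demands on the wave speeds. These are treated in \cite{BKW} for one-dimensional relaxation solvers, in \cite{YWuShu} for one entropy at the semidiscrete level, and in \cite{CWY} for fully discrete high-order schemes and any prescribed finite family of entropies.

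The second is how to keep the DDF condition at high order, since the usual PP limiter destroys it \cite[Remark 4.9]{Wu}. The schemes of \cite{WuShu18,WuShu19,DingWu} avoid the difficulty by adding the nonconservative Godunov--Powell source. Those of \cite{DNT,PangWu} use operator splitting with an implicit magnetic step and are of second order. Yan, Cao and Wu \cite{YCW} obtain positivity and a globally divergence-free field at any order for central discontinuous Galerkin (DG) methods. They work on two overlapping meshes, and the admissible cell average contains an auxiliary magnetic field that is evolved separately. See \cite{LSZ} for a limiter based on global optimization, and \cite{CWY} for further references. For the classical explicit constrained transport (CT) method \cite{EvansHawley,BalsaraSpicer}, we know of no high-order version that is both fully conservative and provably PP.

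This paper addresses both questions. Throughout,
\[
\varphi=\frac{1+\sqrt5}{2},\qquad\text{so that}\qquad \varphi-1=\varphi^{-1},\quad 1-\varphi^{-2}=\varphi^{-1}.
\]
\emph{Our main result is that the generalized LF splitting property holds on every polytope with $\chi=\varphi$, and on none with a smaller constant} (Theorems \ref{thm:split} and \ref{thm:sharp}). For $\gamma\le2$ the same constant gives all Harten entropy inequalities. The earlier proofs couple the states in pairs, because the natural one-state inequality fails for large auxiliary velocities \cite[Section 2.2.1]{Wu}. We show that a one-state inequality does hold once the auxiliary velocity is truncated in a single term, and that this term still cancels in the sum over the faces of a cell. For the second question, we use the splitting property to build a first-order PP scheme in CT form, toward which any CT scheme can be limited (Theorems \ref{thm:CTlow}--\ref{thm:CTacc}).

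Section \ref{sec:states} proves the splitting property and its optimality. Sections \ref{sec:LF} and \ref{sec:CT} treat schemes with the LF flux and CT schemes, respectively. Section \ref{sec:con} contains concluding remarks.

\section{Admissible states}\label{sec:states}

The states with positive density and pressure form the open set
\[
\G=\Big\{\U:\ \rho>0,\ \ \E(\U):=E-\frac{|{\bf m}|^2}{2\rho}-\frac{|\B|^2}{2}>0\Big\}.
\]

\subsection{Basic properties}

For auxiliary vectors $\vv^*,\B^*\in\mathbb R^3$ set
\[
\n=\Big(\frac{|\vv^*|^2}{2},-\vv^*,-\B^*,1\Big)^\top,\qquad \LL(\U)=\U\cdot\n+\frac{|\B^*|^2}{2}.
\]
The function $\LL$ is affine in $\U$. For $\rho>0$, with $\w=\vv-\vv^*$ and $\bb=\B-\B^*$,
\begin{equation}\label{eq:L}
\LL(\U)=\tfrac12\rho|\w|^2+\tfrac12|\bb|^2+\E(\U).
\end{equation}
This identity gives the following description of $\G$, due to Wu \cite[Lemmas 2.2 and 2.3]{Wu}.

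\begin{lemma}\label{lem:GQL}
If $\rho>0$, then $\E(\U)=\min_{\vv^*,\B^*}\LL(\U)$. Hence $\U\in\G$ if and only if $\rho>0$ and $\LL(\U)>0$ for all $\vv^*,\B^*$. The function $\E$ is concave and $\G$ is convex. A convex combination of points of the closure $\overline\G$ lies in $\G$ if some point of $\G$ has positive weight in it.
\end{lemma}

For $\U\in\G$ let $\A=\B/\sqrt\rho$. For $c>0$ define
\[
C(\U;\bxi,c)=\frac1{\sqrt2}\Big[c^2+|\A|^2+\sqrt{(c^2+|\A|^2)^2-4c^2A_\xi^2}\,\Big]^{1/2}.
\]

\begin{lemma}\label{lem:C}
The number $C=C(\U;\bxi,c)$ satisfies
\[
C\ge\max\{c,|\A|\},\qquad C^2=\max_{|\w|=1}\big(c^2w_\xi^2+|w_\xi\A-A_\xi\w|^2\big).
\]
In particular, it is nondecreasing in $c$.
\end{lemma}

\begin{proof}
The first claim follows from $A_\xi^2\le|\A|^2$. For the second, choose axes with $\bxi=\e_1$ and $A_3=0$. The quadratic form becomes $c^2w_1^2+(A_2w_1-A_1w_2)^2+A_1^2w_3^2$. Its block in $(w_1,w_2)$ has trace $c^2+|\A|^2$ and determinant $c^2A_1^2$. The larger eigenvalue of that block is therefore $C^2$, and $C^2\ge A_1^2$.
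\end{proof}

We use two speeds, the first for a general EOS and the second for an ideal gas:
\[
\mathscr S(\U;\bxi)=|v_\xi|+C\Big(\U;\bxi,\frac{p}{\rho\sqrt{2e}}\Big),\qquad
\mathscr R(\U;\bxi)=|v_\xi|+C\Big(\U;\bxi,\sqrt{\gamma p/\rho}\Big).
\]
The speed $\mathscr S$ is the quantity $|v_i|+\mathscr C_i$ of \cite{Wu}, and $\mathscr R$ is the largest characteristic speed in modulus. For an ideal gas $p^2/(2\rho^2e)=(\gamma-1)p/(2\rho)$, so $\mathscr S\le\mathscr R$.

For an ideal gas put $\sigma=\E^{1/\gamma}/\rho$. This is an increasing function of the specific entropy $S=\log(p\rho^{-\gamma})$. By an \emph{entropy} we mean a function
\[
\eta(\U)=-\rho\,h(\sigma),\qquad h:(0,\infty)\to\mathbb R\ \text{ concave and nondecreasing}.
\]
Every entropy is convex on $\G$, because $\E^{1/\gamma}$ is concave and $(\rho,q)\mapsto\rho h(q/\rho)$ is concave and nondecreasing in $q$. The class contains all Harten entropies $-\rho f(S)$ with $f'>0$ and $f'>\gamma f''$ \cite{HLLM}, since $h(\sigma)=f(S)$ gives $h''=\gamma(\gamma f''-f')/\sigma^2$.

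\subsection{Generalized LF splitting properties}

\subsubsection{A one-state inequality}

For $\U\in\G$, a unit vector $\bxi$ and real numbers $\alpha,u$, define
\begin{equation}\label{eq:Q}
Q=\big(\alpha\U-\F(\U;\bxi)\big)\cdot\n+(\alpha-u)\frac{|\B^*|^2}{2}+B_\xi(\vv^*\cdot\B^*),
\end{equation}
and
\[
s=\alpha-v_\xi,\qquad r=\alpha-u,\qquad z=v_\xi-u,\qquad y=v^*_\xi-u .
\]
Thus $r=s+z$ and $w_\xi=z-y$. The formula for the flux gives
\[
\F(\U;\bxi)\cdot\n-B_\xi(\vv^*\cdot\B^*)=v_\xi\,\U\cdot\n+p_{\rm tot}w_\xi-B_\xi\,\w\cdot\bb ,
\]
so $Q=s\LL(\U)+\frac z2|\B-\bb|^2-p_{\rm tot}(z-y)+B_\xi\,\w\cdot\bb$. By \eqref{eq:L},
\begin{equation}\label{eq:Qid}
Q=s\rho e-pz+\frac{s\rho}{2}|\w|^2+\frac r2|\bb|^2-(z\B-B_\xi\w)\cdot\bb+y\,p_{\rm tot}.
\end{equation}

The choice $u=v_\xi^*$ is the one considered in \cite[Proposition 2.10]{Wu}. It makes $r$ negative when $v^*_\xi$ is large, and then $Q$ is unbounded below in $\bb$. We therefore truncate. Fix unit vectors $\bxi_1,\dots,\bxi_J$ and positive numbers $a_1,\dots,a_J$, and let
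\begin{equation}\label{eq:tau}
\tau=\max\big\{\tau'\in(0,1]:\ \tau'|\bxi_k\cdot\vv^*|\le a_k\ \text{ for } k=1,\dots,J\big\}.
\end{equation}
This factor is the same for all states and all $J$ directions.

\begin{lemma}\label{lem:one}
Let $\U\in\G$, $\vv^*,\B^*\in\mathbb R^3$ and $1\le j\le J$. In \eqref{eq:Q} take $\bxi=\bxi_j$, $\alpha=\varphi a_j$ and $u=\tau v_\xi^*$.
\begin{enumerate}
\item[\rm(i)] If $\mathscr S(\U;\bxi_k)\le a_k$ for all $k$, then $s>0$, $r>0$ and $Q>0$.
\item[\rm(ii)] If the gas is ideal with $1<\gamma\le2$ and $\mathscr R(\U;\bxi_k)\le a_k$ for all $k$, then
\[
Q\ge r\Big(\frac sr\,\E(\U)^{1/\gamma}\Big)^\gamma .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c=p/(\rho\sqrt{2e})$ in case (i) and $c=\sqrt{\gamma p/\rho}$ in case (ii). Write
\[
a=a_j,\qquad C=C(\U;\bxi,c),\qquad M=\max\{c,|\A|\},\qquad \kappa=a-|v_\xi|/\varphi .
\]
From $|v_\xi|+C\le a$, $|u|\le a$ and Lemma \ref{lem:C} we get
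\begin{equation}\label{eq:basic}
0<M\le C\le\kappa\le a,\qquad s\ge\varphi\kappa>a/\varphi,\qquad r\ge a/\varphi .
\end{equation}
Minimizing \eqref{eq:Qid} over $\bb$ gives
\begin{equation}\label{eq:Qlow}
Q\ge s\rho e-pz+\frac\rho2\Big(s|\w|^2-\frac{|z\A-A_\xi\w|^2}{r}\Big)+y\,p_{\rm tot}.
\end{equation}
Here $y=(1-\tau)v_\xi^*$ and $z=\tau w_\xi+(1-\tau)v_\xi$. Steps 1 and 2 apply to both cases.

\emph{Step 1. The effect of truncation.} If $\tau<1$, then $\tau|\bxi_k\cdot\vv^*|=a_k$ for some $k$. Hence $\tau|\w|\ge a_k-|\bxi_k\cdot\vv|\ge C(\U;\bxi_k,c)\ge M$. That is,
\begin{equation}\label{eq:far}
\tau=1\quad\text{or}\quad M\le\tau|\w| .
\end{equation}
In either case $(1-\tau)M\le|\w|/4$. Let $N$ be the length of the vector
\[
(cz,\ z\A-A_\xi\w)=\tau\,(cw_\xi,\ w_\xi\A-A_\xi\w)+(1-\tau)(0,\,-A_\xi\w)+(1-\tau)v_\xi\,(c,\,\A)
\]
in $\mathbb R^4$. By Lemma \ref{lem:C}, the three terms have lengths at most $\tau C|\w|$, $(1-\tau)C|\w|$ and $\sqrt2(1-\tau)M|v_\xi|$. Since $1-\sqrt2/4>1/\varphi$,
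\begin{equation}\label{eq:N}
N\le\Big(a-|v_\xi|+\frac{\sqrt2}{4}|v_\xi|\Big)|\w|\le\kappa|\w| .
\end{equation}

\emph{Step 2. Estimates of the quadratic terms.} By \eqref{eq:basic} and \eqref{eq:N},
\begin{equation}\label{eq:plus}
\frac{N^2}{\min\{s,r\}}\le\frac{\varphi N^2}{a}\le\varphi\kappa|\w|^2\le s|\w|^2 .
\end{equation}
This will be enough when $v_\xi^*\ge0$, for then $y\ge0$. When $v^*_\xi<0$ we claim that
\begin{equation}\label{eq:minus}
s|\w|^2-\frac{N^2}{\min\{s,r\}}\ge\frac s\varphi|\w|^2,\qquad |y|M^2\le\frac{s}{4\varphi}|\w|^2 .
\end{equation}
Indeed, now $u<0$ and $r>\varphi a\ge\varphi\kappa$. Thus $N^2/\min\{s,r\}\le\kappa|\w|^2/\varphi\le s|\w|^2/\varphi^2$, which gives the first inequality. The second is trivial if $\tau=1$, so by \eqref{eq:far} we may assume $M\le\tau|\w|$. If $v_\xi\ge0$, then $|v^*_\xi|\le|\w|$, and
\[
|y|M^2\le(1-\tau)|\w|\cdot\tau|\w|\cdot\kappa\le\frac\kappa4|\w|^2\le\frac{s}{4\varphi}|\w|^2 .
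\]
If $v_\xi<0$, then $s>\varphi a$, and $\tau|v_\xi^*|\le a$ gives
\[
|y|M^2\le(1-\tau)|v_\xi^*|\,\tau^2|\w|^2\le\frac a4|\w|^2\le\frac{s}{4\varphi}|\w|^2 .
\]

\emph{Step 3. Proof of} (i). Here $p=\rho c\sqrt{2e}$, so Young's inequality gives
\begin{equation}\label{eq:Young}
s\rho e-px\ge-\frac{\rho c^2x^2}{2s}\qquad(x\in\mathbb R),
\end{equation}
with strict inequality at $x=0$. If $v_\xi^*\ge0$, take $x=z$. By \eqref{eq:Qlow}, \eqref{eq:basic} and \eqref{eq:plus},
\[
\frac{2Q}{\rho}\ge s|\w|^2-\frac{c^2z^2}{s}-\frac{|z\A-A_\xi\w|^2}{r}\ge s|\w|^2-\frac{\varphi N^2}{a}\ge0 .
\]
The first inequality is strict if $z=0$. The second is strict if $z\ne0$, because $s>a/\varphi$.

If $v_\xi^*<0$, write $-pz+yp_{\rm tot}=-pw_\xi+\frac12\rho y|\A|^2$ and take $x=w_\xi$. By \eqref{eq:Qlow}, \eqref{eq:minus} and $c\le\kappa\le s/\varphi$,
\[
\frac{2Q}{\rho}\ge\frac s\varphi|\w|^2-\frac{c^2w_\xi^2}{s}-|y|M^2\ge\frac s\varphi\Big(1-\frac1\varphi-\frac14\Big)|\w|^2 .
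\]
The right side is positive if $\w\ne{\bf0}$, and the first inequality is strict if $\w={\bf0}$.

\emph{Step 4. Proof of} (ii). For $1<\gamma\le2$ and $x>0$,
\begin{equation}\label{eq:Taylor}
\frac{x^{1-\gamma}-1}{\gamma-1}+x-1\le\frac{\gamma(x-1)^2}{2\min\{1,x\}} .
\end{equation}
To see this, note that both sides and their first derivatives vanish at $x=1$. The second derivative of the left side is $\gamma x^{-\gamma-1}$. That of the right side is at least as large, being $\gamma$ for $x>1$ and $\gamma x^{-3}$ for $x<1$.

Put $x=r/s$, so that $x-1=z/s$, and multiply \eqref{eq:Taylor} by $sp$. This yields
\[
s\rho e-pz\ge s\rho e\Big(\frac sr\Big)^{\gamma-1}-\frac{\rho c^2z^2}{2\min\{s,r\}} .
\]
The first term on the right equals $r(s\E^{1/\gamma}/r)^\gamma$. Hence \eqref{eq:Qlow} implies
\[
Q-r\Big(\frac sr\E^{1/\gamma}\Big)^\gamma\ge\frac\rho2\Big(s|\w|^2-\frac{N^2}{\min\{s,r\}}\Big)+y\,p_{\rm tot}.
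\]
If $v_\xi^*\ge0$, the right side is nonnegative by \eqref{eq:plus}. If $v_\xi^*<0$, it is nonnegative by \eqref{eq:minus}, because $2p_{\rm tot}/\rho=2c^2/\gamma+|\A|^2\le3M^2$.
\end{proof}

The bound in (ii) involves the internal energy of the gas after an isentropic change of density by the factor $s/r$. Comparisons of this kind are familiar from relaxation solvers \cite{BKW}.

\subsubsection{Derivation of the splitting property}

Let weights $\omega_j>0$ and unit vectors $\bxi_j$, $1\le j\le J$, satisfy
\begin{equation}\label{eq:closed}
\sum_{j=1}^J\omega_j\bxi_j={\bf0}.
\end{equation}
The face areas and outward normals of a polytope are an example, and normals may be repeated. Given states $\U_j\in\G$ and numbers $\alpha_j>0$, set
\begin{equation}\label{eq:Ubar}
\Lambda=\sum_j\omega_j\alpha_j,\qquad
{\bm\Xi}=\frac1\Lambda\sum_j\omega_j\big(\alpha_j\U_j-\F(\U_j;\bxi_j)\big),\qquad
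D=\sum_j\omega_j\,\bxi_j\cdot\B_j .
\end{equation}
The DDF condition is $D=0$. Let $Q_j$ be the quantity \eqref{eq:Q} formed with $\U_j,\bxi_j,\alpha_j$ and $u_j=\bxi_j\cdot{\bf u}$, where ${\bf u}$ is any vector independent of $j$. Then $\sum_j\omega_ju_j=0$, and therefore
\begin{equation}\label{eq:sum}
\sum_j\omega_jQ_j=\Lambda\,\LL({\bm\Xi})+D\,(\vv^*\cdot\B^*).
\end{equation}

\begin{theorem}[Generalized LF splitting]\label{thm:split}
Assume \eqref{eq:closed}, and let $\U_1,\dots,\U_J\in\G$.
\begin{enumerate}
\item[\rm(i)] Suppose that $\alpha_j\ge\varphi\max_i\mathscr S(\U_i;\bxi_j)$ for every $j$. Then ${\bm\Xi}$ has positive density and
\begin{equation}\label{eq:split}
\Lambda\,\LL({\bm\Xi})+D\,(\vv^*\cdot\B^*)>0\qquad\text{for all }\vv^*,\B^*\in\mathbb R^3 .
\end{equation}
In particular, ${\bm\Xi}\in\G$ if $D=0$.
\item[\rm(ii)] Suppose that the gas is ideal with $1<\gamma\le2$, that $\alpha_j\ge\varphi\max_i\mathscr R(\U_i;\bxi_j)$ for every $j$, and that $D=0$. Then every entropy satisfies
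\begin{equation}\label{eq:ent}
\eta({\bm\Xi})\le\frac1\Lambda\sum_j\omega_j(\alpha_j-\bxi_j\cdot\vv_j)\,\eta(\U_j),
\end{equation}
and $\sigma({\bm\Xi})\ge\min_j\sigma(\U_j)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $a_j=\alpha_j/\varphi$ and ${\bf u}=\tau\vv^*$, with $\tau$ from \eqref{eq:tau}. Lemma \ref{lem:one} then applies to every $Q_j$; let $s_j,r_j$ be the corresponding values of $s,r$. The density of ${\bm\Xi}$ is $\sum_jk_j$, where $k_j=\omega_js_j\rho_j/\Lambda>0$. Inequality \eqref{eq:split} follows from \eqref{eq:sum} and $Q_j>0$. With Lemma \ref{lem:GQL} this proves (i).

For (ii), let $\vv^*$ and $\B^*$ be the velocity and magnetic field of ${\bm\Xi}$, so that $\LL({\bm\Xi})=\E({\bm\Xi})$. The numbers $\omega_jr_j/\Lambda$ are positive and sum to one. By \eqref{eq:sum}, Lemma \ref{lem:one}(ii) and Jensen's inequality,
\begin{equation}\label{eq:Jensen}
\LL({\bm\Xi})\ge\sum_j\frac{\omega_jr_j}{\Lambda}\Big(\frac{s_j}{r_j}\E(\U_j)^{1/\gamma}\Big)^\gamma
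\ge\Big(\sum_j\frac{\omega_js_j}{\Lambda}\E(\U_j)^{1/\gamma}\Big)^\gamma .
\end{equation}
Thus $\sigma({\bm\Xi})\ge\sum_jk_j\sigma(\U_j)/\sum_jk_j$, which gives the last claim. Applying a concave nondecreasing $h$ and multiplying by $-\sum_jk_j$ gives \eqref{eq:ent}.
\end{proof}

\subsubsection{Optimality of the constant}

The extremal situation is a cold, dense plasma that pushes into a light one across the magnetic field. Let ${\bm\zeta}$ be a unit vector orthogonal to $\bxi_1$, let $\epsilon>0$, and define
\begin{equation}\label{eq:example}
\U_{\rm light}:\ (\rho,\vv,\B,p)=(1,{\bf0},{\bm\zeta},\epsilon),\qquad
\U_{\rm dense}:\ (\rho,\vv,\B,p)=(\epsilon^{-1},\bxi_1,\varphi^2{\bm\zeta},\epsilon).
\end{equation}

\begin{theorem}\label{thm:sharp}
Fix an ideal gas, any weights and normals satisfying \eqref{eq:closed}, and $0<\chi<\varphi$. Let $\U_1=\U_{\rm light}$, $\U_j=\U_{\rm dense}$ for $j\ge2$, and $\alpha_j=\chi\max_i\mathscr R(\U_i;\bxi_j)$. Then $D=0$, but ${\bm\Xi}\notin\G$ for all small $\epsilon$.
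\end{theorem}

\begin{proof}
By \eqref{eq:closed}, $D=\omega_1(1-\varphi^2)\,\bxi_1\cdot{\bm\zeta}=0$. As $\epsilon\to0$ we have $\mathscr R(\U_{\rm light};\bxi_j)\to1$ and $\mathscr R(\U_{\rm dense};\bxi_j)\to|\bxi_j\cdot\bxi_1|\le1$. Hence $\alpha_j\to\chi$.

Use \eqref{eq:sum} with ${\bf u}=\vv^*=\bxi_1$ and $\B^*=\varphi^2{\bm\zeta}$. For $j\ge2$ the quantities $\w,\bb,z,y$ vanish, so \eqref{eq:Qid} gives $Q_j=s_j\epsilon/(\gamma-1)\to0$. For $j=1$ we have $\w=-\bxi_1$, $\bb=-\varphi{\bm\zeta}$, $z=-1$, $y=0$ and $B_\xi=0$. Therefore
\begin{equation}\label{eq:limit}
\lim_{\epsilon\to0}\Lambda\,\LL({\bm\Xi})=\omega_1\Big(\frac\chi2+\frac{\chi-1}{2}\varphi^2-\varphi\Big)=\omega_1\,\frac{1+\varphi^2}{2}\,(\chi-\varphi)<0 .
\end{equation}
Lemma \ref{lem:GQL} now shows that ${\bm\Xi}\notin\G$ for small $\epsilon$.
\end{proof}

\begin{remark}\label{rem:compare}
The earlier estimates do not yield the constant $\varphi$. Take states at rest with unit density and pressure tending to zero, with $\B_1={\bm\zeta}$ and $\B_j=-{\bm\zeta}$ for $j\ge2$. All the speeds $\mathscr R$ tend to $1$. The lower bound for $\alpha_1$ in \cite[Theorem 2.1]{WuShu19} tends to $3-2\omega_1/\sum_j\omega_j\in[2,3)$. For $J=2$, the bound $\alpha_\ell(\U,\tilde\U)$ of \cite[Lemma 2.6]{Wu} tends to $2$.

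For nearly equal states, on the other hand, those bounds are smaller than ours. On Cartesian meshes the two can be combined. For $J=2$ and $\alpha_1=\alpha_2$, \eqref{eq:split} is the inequality of \cite[Lemma 2.6]{Wu}. So in the splitting and PP theorems of \cite{Wu} one may replace $\alpha_\ell(\U,\tilde\U)$ by
\[
\min\big\{\alpha_\ell(\U,\tilde\U),\ \varphi\max\{\mathscr S(\U;\e_\ell),\mathscr S(\tilde\U;\e_\ell)\}\big\}.
\]
\end{remark}

\begin{remark}
The restriction $\gamma\le2$ in Theorem \ref{thm:split}(ii) is necessary. Let $\gamma>2$, $J=2$, $\bxi_1=-\bxi_2=\e_1$ and $\alpha_j=\varphi\max_i\mathscr R(\U_i;\e_1)$. Take zero magnetic fields, with $(\rho,\vv,p)$ equal to $(1,{\bf0},1/\gamma)$ for $\U_1$ and to $(\epsilon^{-1},\e_1,\varphi^{2\gamma}/\gamma)$ for $\U_2$. Choose ${\bf u}=\vv^*=\e_1$ and $\B^*={\bf0}$, and let $\epsilon\to0$. The second inequality in \eqref{eq:Jensen} becomes an equality, and $Q_2$ equals its bound in Lemma \ref{lem:one}(ii). The difference between $Q_1$ and its bound tends to $\varphi/\gamma$ times the right side minus the left side of \eqref{eq:Taylor} at $x=\varphi^{-2}$. This is negative for $\gamma>2$. Since $\E\le\LL$, \eqref{eq:ent} fails for $h(\sigma)=\sigma$ and small $\epsilon$.
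\end{remark}

\section{Positivity-preserving schemes with the LF flux}\label{sec:LF}

We now apply these results to schemes based on the flux
\[
\hat\F(\U^-,\U^+;\bxi,\alpha)=\tfrac12\big(\F(\U^-;\bxi)+\F(\U^+;\bxi)-\alpha(\U^+-\U^-)\big).
\]

\subsection{First-order scheme}

Consider a uniform periodic Cartesian mesh with steps $\Delta x_1,\dots,\Delta x_d$ and at least three cells in each direction. Cells are labeled by multi-indices $i$. The LF scheme is
\begin{equation}\label{eq:LF}
\bar\U_i^{n+1}=\bar\U_i^n-\sum_{\ell=1}^d\frac{\Delta t}{\Delta x_\ell}\Big(\hat\F(\bar\U^n_i,\bar\U^n_{i+\e_\ell};\e_\ell,\alpha_\ell)-\hat\F(\bar\U^n_{i-\e_\ell},\bar\U^n_i;\e_\ell,\alpha_\ell)\Big),
\end{equation}
where $\Delta t$ and $\alpha_\ell$ may depend on $n$. Its CFL number is $\lambda=\Delta t\sum_\ell\alpha_\ell/\Delta x_\ell$. The DDF condition of \cite{Wu} reads
\begin{equation}\label{eq:DDF}
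{\rm div}_i\bar\B^n:=\sum_{\ell=1}^d\frac{(\bar B_\ell)^n_{i+\e_\ell}-(\bar B_\ell)^n_{i-\e_\ell}}{2\Delta x_\ell}=0\qquad\text{for all }i.
\end{equation}
As in \cite{Wu}, we rewrite the scheme as
\begin{equation}\label{eq:convex}
\bar\U_i^{n+1}=(1-\lambda)\bar\U_i^n+\lambda\,{\bm\Xi}_i .
\end{equation}
Here ${\bm\Xi}_i$ is the state \eqref{eq:Ubar} for the neighbors $\bar\U^n_{i\pm\e_\ell}$, the normals $\pm\e_\ell$, the weights $1/(2\Delta x_\ell)$ and the viscosities $\alpha_\ell$. For this choice $\Lambda=\lambda/\Delta t$ and $D={\rm div}_i\bar\B^n$.

\begin{theorem}\label{thm:notPP}
Fix an ideal gas, $0<\chi<\varphi$ and any CFL number $\lambda>0$. Let $\alpha_\ell=\chi\max_i\mathscr R(\bar\U_i^n;\e_\ell)$. There are admissible data satisfying \eqref{eq:DDF} for which one step of \eqref{eq:LF} leaves $\G$.
\end{theorem}

\begin{proof}
Use \eqref{eq:example} with $\bxi_1=\e_1$ and ${\bm\zeta}=\e_3$. Put $\U_{\rm light}$ in the cells with $i_1=1$ and $\U_{\rm dense}$ in all others. Then \eqref{eq:DDF} holds. In a cell with $i_1=0$, the state ${\bm\Xi}_i$ is the one in Theorem \ref{thm:sharp}. For the $\vv^*,\B^*$ used there, $\LL(\U_{\rm dense})=\epsilon/(\gamma-1)\to0$. By \eqref{eq:convex} and \eqref{eq:limit}, $\LL(\bar\U_i^{n+1})<0$ for small $\epsilon$.
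\end{proof}

\begin{theorem}\label{thm:PP}
Let the initial data be admissible and satisfy \eqref{eq:DDF}. Suppose that at every step $\alpha_\ell\ge\varphi\max_i\mathscr S(\bar\U_i^n;\e_\ell)$ and $0<\lambda\le1$. Then the solution of \eqref{eq:LF} is admissible and satisfies \eqref{eq:DDF} for all $n$.

Suppose in addition that the gas is ideal with $1<\gamma\le2$ and that $\alpha_\ell\ge\varphi\max_i\mathscr R(\bar\U_i^n;\e_\ell)$. Then $\sigma(\bar\U_i^{n+1})$ is at least the minimum of $\sigma$ over cell $i$ and its $2d$ neighbors at level $n$. Moreover, for every entropy, the values $\eta_i^n=\eta(\bar\U_i^n)$ satisfy
\begin{equation}\label{eq:cellent}
\eta_i^{n+1}\le\eta_i^n-\sum_{\ell=1}^d\frac{\Delta t}{\Delta x_\ell}\big(\hat q_{i+\e_\ell/2}-\hat q_{i-\e_\ell/2}\big),
\end{equation}
where $\hat q_{i+\e_\ell/2}=\frac12\big((v_\ell\eta)^n_i+(v_\ell\eta)^n_{i+\e_\ell}-\alpha_\ell(\eta^n_{i+\e_\ell}-\eta^n_i)\big)$.
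\end{theorem}

\begin{proof}
Assume admissibility and \eqref{eq:DDF} at level $n$. Theorem \ref{thm:split}(i) gives ${\bm\Xi}_i\in\G$, so $\bar\U_i^{n+1}\in\G$ by \eqref{eq:convex}.

The preservation of \eqref{eq:DDF} is the argument of \cite[Theorem 4.5]{Wu}. The viscous part of the scheme has constant coefficients and commutes with ${\rm div}_i$. The central part contributes nothing to ${\rm div}_i\bar\B^{n+1}$, because central differences commute and $v_\ell B_k-v_kB_\ell$ is antisymmetric in $\ell,k$.

For the second part, convexity gives $\eta_i^{n+1}\le(1-\lambda)\eta_i^n+\lambda\eta({\bm\Xi}_i)$. Inserting \eqref{eq:ent} yields \eqref{eq:cellent}. Finally, let $\sigma_0$ be the stated minimum and take $h(\sigma)=\min\{\sigma-\sigma_0,0\}$. The right side of \eqref{eq:cellent} then vanishes, so $\sigma(\bar\U_i^{n+1})\ge\sigma_0$.
\end{proof}

Since $\mathscr S\le\mathscr R$, the two theorems give an exact criterion. \emph{For any $\gamma>1$, $d\le3$ and $\lambda\in(0,1]$, the LF scheme with $\alpha_\ell=\chi\max_i\mathscr R(\bar\U^n_i;\e_\ell)$ is PP on DDF data if and only if $\chi\ge\varphi$.}

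\subsection{High-order schemes}

Let $K$ be a cell of a polytopal mesh, and let $j$ run over the quadrature points on its faces. At the point $j$, let $\bxi_j$ be the outward normal, and let $\U_j^-$ and $\U_j^+$ be the interior and exterior traces of the reconstructed or DG solution. Let $\omega_j>0$ be the surface quadrature weight divided by $|K|$, so that \eqref{eq:closed} holds. With forward Euler time stepping, the cell average evolves by
\begin{equation}\label{eq:high}
\bar\U_K^{n+1}=\bar\U_K^n-\Delta t\sum_j\omega_j\Big(\hat\F(\U_j^-,\U_j^+;\bxi_j,\alpha_j)+\iota\,d_j\,{\bf S}(\U_j^-)\Big),
\end{equation}
where $d_j=\frac12\bxi_j\cdot(\B_j^+-\B_j^-)$ and ${\bf S}(\U)=(0,\B,\vv,\vv\cdot\B)^\top$. The value $\iota=0$ gives the conservative scheme of \cite{Wu}. The value $\iota=1$ adds the Godunov--Powell source as in \cite{WuShu18,WuShu19}. We assume the usual decomposition
\begin{equation}\label{eq:CAD}
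\bar\U_K^n=\varpi_0\U^\circ+\sum_j\varpi_j\U_j^-,\qquad \U^\circ,\ \U_j^\pm\in\G,
\end{equation}
with weights $\varpi_0\ge0$ and $\varpi_j>0$ of sum one. The scaling limiter of \cite{ZhangShu,Cheng} enforces the admissibility required here.

\begin{theorem}\label{thm:high}
Let $\iota\in\{0,1\}$. Assume \eqref{eq:CAD}, the bounds $\alpha_j\ge\varphi\max_{i,\pm}\mathscr S(\U_i^\pm;\bxi_j)$, and
\begin{equation}\label{eq:highDDF}
\sum_j\omega_j\big(\bxi_j\cdot\B_j^-+(1-\iota)d_j\big)=0 .
\end{equation}
Then $\bar\U_K^{n+1}\in\G$ under the CFL condition
\[
0<\Delta t\,\omega_j\Big(\alpha_j+\iota\,|d_j|\,(\rho_j^-)^{-1/2}\Big)\le\varpi_j\qquad\text{for all }j.
\]
\end{theorem}

\begin{proof}
Let ${\bm\Xi}$ be the state \eqref{eq:Ubar} for all the traces $\U_j^\pm$, each with normal $\bxi_j$, weight $\omega_j/2$ and viscosity $\alpha_j$. Then $\Lambda=\sum_j\omega_j\alpha_j$, and \eqref{eq:highDDF} says that $D=\iota\sum_j\omega_jd_j$. The scheme becomes
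\[
\bar\U_K^{n+1}=\varpi_0\U^\circ+\sum_j(\varpi_j-\Delta t\,\omega_j\alpha_j)\U_j^-+\Delta t\,\Lambda\,{\bm\Xi}-\iota\,\Delta t\sum_j\omega_jd_j{\bf S}(\U_j^-).
\]
The first three terms form a convex combination and ${\bf S}$ has no density component, so the density is positive. As observed in \cite{WuShu18},
\[
|{\bf S}(\U)\cdot\n+\vv^*\cdot\B^*|=|\w\cdot\bb|\le\rho^{-1/2}\LL(\U)\qquad(\U\in\G),
\]
which follows from \eqref{eq:L}. Together with \eqref{eq:split} this gives
\[
\LL(\bar\U_K^{n+1})>\sum_j\Big(\varpi_j-\Delta t\,\omega_j\alpha_j-\iota\,\Delta t\,\omega_j|d_j|(\rho_j^-)^{-1/2}\Big)\LL(\U_j^-)\ge0
\]
for all $\vv^*,\B^*$. Lemma \ref{lem:GQL} completes the proof.
\end{proof}

\begin{remark}
The constant $\varphi$ is again optimal. The piecewise constant data of Theorem \ref{thm:notPP} have $d_j=0$, and for them \eqref{eq:high} reduces to \eqref{eq:LF}. For $\iota=1$, condition \eqref{eq:highDDF} involves only interior traces and is compatible with the scaling limiter \cite{WuShu18}. For $\iota=0$ it is the DDF condition of \cite[Theorem 4.7]{Wu}, which that limiter may destroy. The next section gives conservative high-order schemes that need no such hypothesis.
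\end{remark}

\section{Positivity-preserving constrained transport schemes}\label{sec:CT}

We return to a uniform periodic Cartesian mesh, with $d=2$ or $3$. For $\ell\le d$ define
\[
\mu_\ell f({\bf x})=\frac{f({\bf x}+\frac{\Delta x_\ell}2\e_\ell)+f({\bf x}-\frac{\Delta x_\ell}2\e_\ell)}{2},\qquad
\delta_\ell f({\bf x})=\frac{f({\bf x}+\frac{\Delta x_\ell}2\e_\ell)-f({\bf x}-\frac{\Delta x_\ell}2\e_\ell)}{\Delta x_\ell}.
\]
If $d=2$, set $\mu_3=I$ and $\delta_3=0$, and ignore shifts in the third direction. Let $\mu=\mu_1\mu_2\mu_3$ and $\hat\mu_\ell=\prod_{k\ne\ell}\mu_k$. All these operators commute.

A CT scheme stores ${\bf R}=(\rho,{\bf m},E)$ in the cells and the normal magnetic component $\beta_k$ on the faces orthogonal to $\e_k$. As in \cite{BalsaraSpicer}, the \emph{cell state} $\U$ consists of ${\bf R}$ and the centered field $B_k=\mu_k\beta_k$. One time step has the form
\begin{equation}\label{eq:CT}
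{\bf R}^{n+1}={\bf R}^n-\Delta t\sum_\ell\delta_\ell\hat{\bf G}_\ell,\qquad
\beta_k^{n+1}=\beta_k^n-\Delta t\sum_\ell\delta_\ell\hat\Omega_{\ell k},\qquad \hat\Omega_{\ell k}=-\hat\Omega_{k\ell}.
\end{equation}
The flux $\hat{\bf G}_\ell$ lives on faces and approximates the $(\rho,{\bf m},E)$ part ${\bf G}_\ell$ of $\F_\ell$. The electric field $\hat\Omega_{\ell k}$ lives on the edges shifted by half a step in the directions $\ell$ and $k$, and approximates $\Omega_{\ell k}=v_\ell B_k-v_kB_\ell$. For any values of these fluxes, \eqref{eq:CT} is locally conservative and preserves
\begin{equation}\label{eq:CTdiv}
\sum_k\delta_k\beta_k=0 .
\end{equation}

\subsection{First-order scheme}

We take a staggered LF step from the cells to the vertices, average back to the cells, and write the result in the form \eqref{eq:CT}. Staggered central schemes for MHD appear in \cite{BTW}, the averaging in \cite{JLLOT}, and the blending with the old solution used below in \cite{Liu}. That \eqref{eq:CTdiv} makes a vertex divergence of the centered field vanish was noted by T\'oth \cite{Toth}. This turns out to be exactly the DDF condition that the staggered step needs.

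We omit the index $n$. Choose
\begin{equation}\label{eq:CTCFL}
\alpha_\ell\ge\varphi\max_K\mathscr S(\U_K;\e_\ell),\qquad
0<\Delta t\le\Delta t_*:=\Big(2\sum_{\ell=1}^d\frac{\alpha_\ell}{\Delta x_\ell}\Big)^{-1}.
\end{equation}
Let $T_\ell=\frac14\Delta x_\ell^2\,\delta_\ell\prod_{k<\ell}\mu_k^2$ for $\ell\le d$, and $T_3=0$ if $d=2$. Define
\begin{equation}\label{eq:lowflux}
\hat{\bf G}^L_\ell=\mu\hat\mu_\ell{\bf G}_\ell(\U)-\frac{T_\ell{\bf R}}{\Delta t_*},\qquad
\hat\Omega^L_{\ell k}=\hat\mu_\ell\hat\mu_k\Omega_{\ell k}(\U)-\frac{T_\ell\beta_k-T_k\beta_\ell}{\Delta t_*}.
\end{equation}
These quantities live on the correct faces and edges, and $\hat\Omega^L$ is antisymmetric.

\begin{theorem}\label{thm:CTlow}
Suppose that all cell states are admissible and that \eqref{eq:CTdiv} and \eqref{eq:CTCFL} hold. Then the cell states $\U^L$ produced by \eqref{eq:CT} with the fluxes \eqref{eq:lowflux} are admissible.
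\end{theorem}

\begin{proof}
Since $\mu_\ell^2-I=\frac14\Delta x_\ell^2\delta_\ell^2$, telescoping gives $\sum_\ell\delta_\ell T_\ell=\mu^2-I$. By \eqref{eq:CTdiv} we also have $\sum_\ell\delta_\ell T_k\beta_\ell=0$. With $\lambda=\Delta t/\Delta t_*\in(0,1]$, the update is therefore
\begin{align*}
{\bf R}^L&={\bf R}+\lambda(\mu^2-I){\bf R}-\Delta t\,\mu\sum_\ell\hat\mu_\ell\delta_\ell{\bf G}_\ell(\U),\\
\beta_k^L&=\beta_k+\lambda(\mu^2-I)\beta_k-\Delta t\,\hat\mu_k\sum_\ell\hat\mu_\ell\delta_\ell\Omega_{\ell k}(\U).
\end{align*}
Apply $\mu_k$ to the second line. Because $\mu_k\hat\mu_k=\mu$ and $\Omega_{\ell k}$ is the $B_k$ component of $\F_\ell$, we obtain
\begin{equation}\label{eq:UL}
\U^L=(1-\lambda)\U+\lambda\,\mu{\bf V},\qquad {\bf V}:=\mu\U-\Delta t_*\sum_\ell\hat\mu_\ell\delta_\ell\F_\ell(\U).
\end{equation}

The state ${\bf V}$ lives at the vertices. Label the cells around a vertex by their sign vectors $\varsigma\in\{\pm1\}^d$. By the definition of $\Delta t_*$,
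\[
{\bf V}=\sum_{\varsigma}\sum_{\ell=1}^d\frac{2^{1-d}\Delta t_*}{\Delta x_\ell}\big(\alpha_\ell\U_\varsigma-\F(\U_\varsigma;\varsigma_\ell\e_\ell)\big).
\]
This has the form \eqref{eq:Ubar}, with normals $\varsigma_\ell\e_\ell$ and weights $2^{1-d}\Delta t_*/\Delta x_\ell$. These satisfy \eqref{eq:closed}, and
\[
\Lambda=1,\qquad D=\Delta t_*\sum_\ell\hat\mu_\ell\delta_\ell B_\ell=\Delta t_*\,\mu\sum_\ell\delta_\ell\beta_\ell=0 .
\]
Theorem \ref{thm:split}(i) gives ${\bf V}\in\G$. By \eqref{eq:UL}, $\U^L$ is a convex combination of admissible states.
\end{proof}

\subsection{High-order schemes}

Let $\hat{\bf G}^H$ and $\hat\Omega^H$ be the fluxes of any scheme of the form \eqref{eq:CT}. For a Runge--Kutta method they are the weighted sums of the stage fluxes. We blend them with \eqref{eq:lowflux} by convex limiting \cite{GNPT}. As in flux-corrected transport for MHD \cite{DeVore}, the magnetic update is limited only through the electric field.

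Let $g$ label the individual flux values: a vector $\hat{\bf G}_\ell$ on one face, or a scalar $\hat\Omega_{\ell k}$ with $\ell<k$ on one edge. Denote such a value by $X_g$, and use in \eqref{eq:CT}
\begin{equation}\label{eq:blend}
X_g=X_g^L+\theta_g(X_g^H-X_g^L),\qquad 0\le\theta_g\le1 .
\end{equation}
The new state of a cell $K$ is affine in these parameters. It involves the fluxes only through $\delta_\ell\hat{\bf G}_\ell$ and $\mu_k\delta_\ell\hat\Omega_{\ell k}$, hence only through the set $\mathcal N(K)$ of values on the faces and edges of $K$. This set has at most $6+12=18$ elements. Thus
\begin{equation}\label{eq:P}
\U_K^{n+1}=\U_K^L+\sum_{g\in\mathcal N(K)}\theta_g{\bf P}_{K,g},
\end{equation}
where ${\bf P}_{K,g}$ is the change in the state of $K$ when the single value $X_g^L$ is replaced by $X_g^H$. We set
\begin{equation}\label{eq:theta}
\theta_g=\min_{K:\ g\in\mathcal N(K)}\ \max\big\{\theta\in[0,1]:\ \U_K^L+36\,\theta\,{\bf P}_{K,g}\in\overline\G\big\}.
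\end{equation}
The minimum runs over at most four cells, and each maximum is a scalar problem.

\begin{theorem}\label{thm:CThigh}
Let the initial cell states be admissible, let the initial field satisfy \eqref{eq:CTdiv}, and let \eqref{eq:CTCFL} hold at every step. Then, for arbitrary $\hat{\bf G}^H$ and antisymmetric $\hat\Omega^H$, the scheme \eqref{eq:CT}, \eqref{eq:blend}, \eqref{eq:theta} is locally conservative in all variables, satisfies \eqref{eq:CTdiv}, and has $\U_K^n\in\G$ for all $K$ and $n$.
\end{theorem}

\begin{proof}
Conservation and \eqref{eq:CTdiv} follow from the form \eqref{eq:CT}. Suppose that the cell states at level $n$ are admissible. Then $\U_K^L\in\G$ by Theorem \ref{thm:CTlow}, so each set in \eqref{eq:theta} is a closed interval containing $0$. Hence $\theta_g$ is well defined, and $\U_K^L+36\theta_g{\bf P}_{K,g}\in\overline\G$ for all $g\in\mathcal N(K)$. By \eqref{eq:P},
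\[
\U_K^{n+1}=\Big(1-\frac{|\mathcal N(K)|}{36}\Big)\U_K^L+\frac1{36}\sum_{g\in\mathcal N(K)}\big(\U_K^L+36\,\theta_g{\bf P}_{K,g}\big).
\]
This is a convex combination in which $\U_K^L$ has weight at least $\frac12$. By Lemma \ref{lem:GQL} it lies in $\G$.
\end{proof}

The limiter does not affect the accuracy for smooth admissible solutions.

\begin{theorem}\label{thm:CTacc}
Let $p(\rho,e)$ be continuous, and let $\U_{\rm ex}$ be a continuous periodic solution of \eqref{eq:MHD} on $0\le t\le T$ with values in $\G$. Consider meshes with bounded aspect ratios and size tending to zero. Run the unlimited scheme ($\theta_g\equiv1$) under \eqref{eq:CTdiv} and \eqref{eq:CTCFL}, with bounded $\alpha_\ell$. Suppose that its unknowns and fluxes converge, uniformly in space and time, to the corresponding components of $\U_{\rm ex}$ and $\F_\ell(\U_{\rm ex})$. Then on all sufficiently fine meshes the limited and unlimited solutions coincide. In particular, they have the same order of accuracy.
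\end{theorem}

\begin{proof}
Evaluate \eqref{eq:lowflux} on the unlimited solution. The operator $T_\ell/\Delta t_*$ is a bounded multiple of an averaged undivided difference. By the uniform continuity of $\U_{\rm ex}$, the terms containing it tend to zero uniformly, and the other terms tend to the exact fluxes. Hence $X_g^H-X_g^L\to0$ uniformly.

The range of $\U_{\rm ex}$ is a compact subset of $\G$, so the $\alpha_\ell$ are bounded away from zero. Thus $\Delta t/\Delta x_\ell\le1/(2\alpha_\ell)$ is bounded, and ${\bf P}_{K,g}\to{\bf0}$ uniformly. By \eqref{eq:P}, each state $\U_K^L+36{\bf P}_{K,g}$ differs from the unlimited cell state at level $n+1$ by a uniformly small amount. On fine meshes it therefore lies in $\G$, for all $K$, $g$ and $n$. Then \eqref{eq:theta} gives $\theta_g=1$, and the claim follows by induction on $n$.
\end{proof}

\begin{remark}
The time step \eqref{eq:CTCFL} depends only on wave speeds and does not degenerate as the pressure of an ideal gas tends to zero. The pressure that is kept positive is that of the cell state, with $B_k=\mu_k\beta_k$. This second-order centering enters only the first-order fluxes and the admissibility test, so it does not limit the accuracy of ${\bf R}$ and $\beta_k$.
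\end{remark}

\section{Conclusions}\label{sec:con}

The golden ratio is the exact factor by which the largest characteristic speed must be enlarged for the generalized LF splitting property to hold and for the LF scheme to be PP. It does not depend on the dimension, the shape of the cell, the adiabatic index or the CFL number. For $1<\gamma\le2$, the first-order scheme needs no further viscosity to satisfy all the entropy inequalities. Applied at the vertices of a Cartesian mesh, the splitting property also yields explicit CT schemes of any order that are conservative, discretely divergence-free and PP.

The CT construction limits fluxes, so it does not provide the limiter on DG polynomials asked for in \cite[Remark 4.9]{Wu}. We have not proved entropy inequalities for the limited scheme, or its accuracy for solutions that reach vacuum. Its numerical performance at shocks remains to be studied.

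\end{document}
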